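\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Sobolev inequalities by level sets]{Fractional Sobolev inequalities: oscillations, level sets and isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mart\'{\i}n and Milman that bounds the oscillation $f^{**}-f^{*}$ on a metric measure space in terms of the Peetre $K$-functional and the isoperimetric profile. We also prove its converse. The oscillation is majorized by the integral of a tent function of the distribution function, and a concave profile lies above a multiple of that tent. The constant $16$ in the basic inequality improves to $2$, which is optimal.
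\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{MM}, which characterizes isoperimetry by a fractional Sobolev inequality for rearrangements.

Let $(\Omega,d,\mu)$ be a connected metric space with a finite Borel measure, and write $M=\mu(\Omega)$. For a Borel set $A$ put $A_h=\{x:d(x,A)<h\}$. The \textbf{perimeter} and the \textbf{isoperimetric profile} are
\[
P(A)=\liminf_{h\to0^+}\frac{\mu(A_h)-\mu(A)}{h},\qquad I(t)=\inf\{P(A):\mu(A)=t\}.
\]
The standing hypothesis is that of \cite{MM}.

\begin{condition}\label{cond}
The profile $I$ is continuous and concave on $[0,M]$, symmetric about $M/2$, zero at $0$, and positive\footnote{Positivity only excludes $I\equiv0$, in which case $t/I(t)$ is undefined.} on $(0,M)$.
\end{condition}

For a Lipschitz function $g$ let $|\nabla g|(x)=\limsup_{y\to x}|g(x)-g(y)|/d(x,y)$. Mart\'{\i}n and Milman showed in \cite{MMadv} that the isoperimetric inequality is equivalent to\footnote{See Section \ref{sec:prelim} for the notation.}
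\begin{equation}\label{lip}
|g|^{**}(t)-|g|^{*}(t)\le\frac{t}{I(t)}|\nabla g|^{**}(t).
\end{equation}
In the Euclidean setting, estimates of rearrangements by moduli of continuity go back to Garsia--Rodemich \cite{GR} and Kolyada \cite{Ko}, among others. On a metric space the role of the modulus of continuity is taken by a $K$-functional. Given a rearrangement invariant (r.i.) space $X$ on $\Omega$, let $S_X$ be the set of Lipschitz functions $g$ with $|\nabla g|\in X$, and let
\[
K(\lambda,f)=K(\lambda,f;X,S_X)=\inf_{g\in S_X}\big\{\|f-g\|_X+\lambda\||\nabla g|\|_X\big\}.
\]
Mart\'{\i}n and Milman conjectured a version of \eqref{lip} with $K$ on the right hand side. Masty{\l}o \cite{Mas} proved it for $t<M/4$ under restrictions on $X$, and the general case is \cite[Theorem 1]{MM}. We prove that theorem in the following form, where $\phi_X$ is the fundamental function of $X$ and $f_\Omega=\frac1M\int_\Omega f\,d\mu$.

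\begin{theorem}\label{main}
Assume Condition \ref{cond}.

(i) (cf. Section \ref{sec:osc}) Let $X$ be any r.i. space on $\Omega$. Every $f\in X+S_X$ is integrable and satisfies
\begin{align}
|f|^{**}(t)-|f|^{*}(t)&\le2\,\frac{K\big(\frac{t}{I(t)},f\big)}{\phi_X(2t)},&&0<t\le M/2,\label{one}\\
|f-f_\Omega|^{**}(t)-|f-f_\Omega|^{*}(t)&\le3\,\frac{K\big(\frac{t}{I(t)},f\big)}{\phi_X(t)},&&0<t<M.\label{two}
\end{align}

(ii) (cf. Section \ref{sec:iso}) Conversely, let $G\ge0$ be continuous on $(0,M)$ and symmetric about $M/2$, and let $c>0$. Suppose that
\begin{equation}\label{three}
|f|^{**}(t)-|f|^{*}(t)\le c\,\frac{K\big(\frac{t}{G(t)},f;L^1,S_{L^1}\big)}{t}
\end{equation}
for all $f\in L^1$ and all $t\in(0,M/2)$ with $G(t)>0$. Then $G\le cI$ on $(0,M)$. That is, $G(\mu(A))\le cP(A)$ for every Borel set with $0<\mu(A)<M$.
\end{theorem}

In \cite{MM} both right hand sides in (i) are $16K(t/I(t),f)/\phi_X(t)$. Since $\phi_X$ increases, Theorem \ref{main} contains that statement.

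The proof in \cite{MM}, the only earlier one we know of the full theorem, takes \eqref{lip} as given.\footnote{A shorter route to \eqref{lip} than that of \cite{MMadv} is in \cite{MMcou}, under the hypothesis that $|\nabla g|$ vanishes a.e. on each set where $g$ is constant. We do not need this hypothesis.} It applies \eqref{lip} at the point $2t$, which settles the range $t\le M/4$. The range $M/4<t\le M/2$ is treated by a second argument, based on a Poincar\'e inequality, its extension to $K$-functionals, and a rearrangement inequality from \cite{GR}. The converse is obtained by passing to the limit in the rearrangements of approximating functions.

We use neither \eqref{lip} nor a Poincar\'e inequality, and no rearrangement is differentiated. The idea is to replace the oscillation by the larger quantity $2(f^{**}(t)-f^{**}(2t))$, which is stable under perturbations of $f$. Multiplied by $t$, it is the integral of a tent function of the distribution function of $f$. Concavity compares the tent with $I$ in one step for all $t\le M/2$, and the endpoint $t=M/2$ gives what is needed for \eqref{two}.

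Several ingredients are known. The difference $f^{**}(t)-f^{**}(2t)$ occurs in the proof in \cite{MM}, where it is estimated by the oscillation at $2t$. Mart\'{\i}n \cite{Mar} uses it to majorize the oscillation in the setting of lower bounds for the measure of balls. The co-area argument of Lemma \ref{coarea} and the use of cut-off functions in Section \ref{sec:iso} follow Bobkov--Houdr\'e \cite{BH}. Lemma \ref{stable} is a case of the Lorentz--Shimogaki majorization $f^*-g^*\prec f-g$ (cf. \cite{LS}, \cite{BS}). For $t=M/2$, Lemma \ref{smooth} is the classical argument of Maz'ya and Cheeger. All three lemmas are proved below. What we add is the tent comparison \eqref{layer}--\eqref{tent} at every scale, and the observation that it yields the whole of (i).

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

For a measurable $u:\Omega\to\mathbb R$ and $0<r<M$, let
\[
\mu_u(s)=\mu\{u>s\},\quad u^*(r)=\inf\{s\in\mathbb R:\mu_u(s)\le r\},\quad u^{**}(r)=\frac1r\int_0^ru^*.
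\]
The \textbf{signed decreasing rearrangement} $u^*$ is equimeasurable with $u$, and
\begin{equation}\label{inverse}
u^*(r)>s\iff r<\mu_u(s).
\end{equation}
If $u\le v+\ell$ for a constant $\ell$, then $u^*\le v^*+\ell$. Also $\int_E|u|\,d\mu\le\int_0^{\mu(E)}|u|^*$ for every Borel set $E$. We set $|u|^*(M)=0$.

Isoperimetry enters the proof of (i) through the following co-area inequality.

\begin{lemma}\label{coarea}
If $g$ is Lipschitz and $-\infty<a<b\le\infty$, then
\[
\int_a^bI(\mu_g(s))\,ds\le\int_{\{a\le g\le b\}}|\nabla g|\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $g_h(x)=\sup\{g(y):d(x,y)<h\}$. Then $\{g_h>s\}$ is the open set $\{g>s\}_h$, so by Tonelli's theorem
\[
\int_a^b\frac{\mu(\{g>s\}_h)-\mu\{g>s\}}{h}\,ds\le\int_\Omega\frac{g_h-g}{h}\,\chi_{\{g\le b,\ g_h>a\}}\,d\mu.
\]
Let $h=1/n\to0$. The left integrand is nonnegative, and its lower limit is at least $P(\{g>s\})\ge I(\mu_g(s))$. The right integrand is bounded by the Lipschitz constant of $g$. Its upper limit is at most $|\nabla g|\chi_{\{a\le g\le b\}}$, because $g(x)<a$ implies $g_h(x)<a$ for small $h$. Apply Fatou's lemma on the left and the reverse Fatou lemma on the right.
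\end{proof}

\subsection{Rearrangement invariant spaces and $K$-functionals}

As in \cite{MM}, r.i. spaces are understood in the sense of \cite[Chapter 2]{BS}. The \textbf{fundamental function} $\phi_X(r)$ is the norm of the characteristic function of a set of measure $r$, and it is nondecreasing. The only other fact about $X$ needed for Theorem \ref{main} is H\"older's inequality in the form
\begin{equation}\label{holder}
\int_0^r|u|^*\le\frac{r}{\phi_X(r)}\|u\|_X,\qquad0<r\le M.
\end{equation}

The functional $K(\lambda,f)$ is nondecreasing in $\lambda$. Replacing a competitor $g$ by $|g|$, or by $g-\ell$ with $\ell$ constant, gives
\begin{equation}\label{Kfacts}
K(\lambda,|f|)\le K(\lambda,f),\qquad K(\lambda,f-\ell)=K(\lambda,f).
\end{equation}

\section{Oscillations, level sets and isoperimetry}

\subsection{Summary}

For $0<t\le M/2$ and measurable $u$, define
\[
\Phi_t(u)=\int_0^t\big(u^*(r)-u^*(r+t)\big)\,dr\in[0,\infty].
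\]
Since $u^*(r+t)\le u^*(t)$, we have
\begin{equation}\label{major}
u^{**}(t)-u^*(t)\le\Phi_t(u)/t.
\end{equation}
In Section \ref{sec:osc} we estimate $\Phi_t$ on Lipschitz functions and show that it is stable under perturbations. This gives (i). In Section \ref{sec:iso} we obtain (ii) by testing on a characteristic function.

\subsection{The oscillation and the $K$-functional}\label{sec:osc}

Fix $0<t\le M/2$ and consider the \textbf{tent}
\[
\tau(m)=\max\{0,\min(m,2t-m)\},\qquad0\le m\le M.
\]
By \eqref{inverse}, $u^*(r)-u^*(r+t)$ is the length of the set $\{s:r<\mu_u(s)\le r+t\}$. The set $\{r\in(0,t):r<m\le r+t\}$ has length $\tau(m)$. Hence, by Tonelli's theorem,
\begin{equation}\label{layer}
\Phi_t(u)=\int_{\mathbb R}\tau(\mu_u(s))\,ds.
\end{equation}
Moreover,
\begin{equation}\label{tent}
\tau(m)\le\frac{t}{I(t)}\,I(m),\qquad0\le m\le M.
\end{equation}
Indeed, the right hand side is concave and nonnegative, and \eqref{tent} holds at $m=0,t,2t$. Between these points $\tau$ is affine, and beyond $2t$ it vanishes.

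\begin{lemma}\label{smooth}
If $g$ is Lipschitz, then $\displaystyle\Phi_t(g)\le\frac{t}{I(t)}\int_0^{2t}|\nabla g|^*$.
\end{lemma}

\begin{proof}
Let $a_0=\inf\{s:\mu_g(s)\le2t\}\in[-\infty,\infty)$. For $a>a_0$ we have $\mu\{g\ge a\}\le2t$. So \eqref{tent} and Lemma \ref{coarea} give
\[
\int_a^\infty\tau(\mu_g(s))\,ds\le\frac{t}{I(t)}\int_{\{g\ge a\}}|\nabla g|\,d\mu\le\frac{t}{I(t)}\int_0^{2t}|\nabla g|^*.
\]
Let $a\downarrow a_0$. Since $\tau(\mu_g(s))=0$ for $s<a_0$, the result follows from \eqref{layer}.
\end{proof}

\begin{lemma}\label{stable}
If $f$ and $g$ are measurable, then $\displaystyle\Phi_t(f)\le\Phi_t(g)+\int_0^{2t}|f-g|^*$.
\end{lemma}

\begin{proof}
Let $\ell=|f-g|^*(2t)$, and let $v$ be $f$ truncated to lie between $g-\ell$ and $g+\ell$. Then $|v^*-g^*|\le\ell$, so $\Phi_t(v)\le\Phi_t(g)+2t\ell$ by the definition of $\Phi_t$. Since $\tau$ is $1$-Lipschitz, \eqref{layer} gives
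\[
\Phi_t(f)\le\Phi_t(v)+\int_{\mathbb R}\mu\big(\{f>s\}\triangle\{v>s\}\big)\,ds=\Phi_t(v)+\|f-v\|_{L^1}.
\]
Finally, $|f-v|=(|f-g|-\ell)_+$, so $\|f-v\|_{L^1}=\int_0^{2t}|f-g|^*-2t\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
For every $g\in S_X$, Lemmas \ref{smooth} and \ref{stable} and \eqref{holder} yield
\[
\Phi_t(f)\le\frac{2t}{\phi_X(2t)}\Big(\|f-g\|_X+\frac{t}{I(t)}\||\nabla g|\|_X\Big).
\]
Taking the infimum over $g$, we obtain
\begin{equation}\label{key}
\frac{\Phi_t(f)}{t}\le2\,\frac{K\big(\frac{t}{I(t)},f\big)}{\phi_X(2t)},\qquad0<t\le M/2.
\end{equation}
Apply this to $|f|$. By \eqref{major} and \eqref{Kfacts}, we get \eqref{one}.

Let $m=f^*(M/2)$. Then
\[
\|f-m\|_{L^1}=\int_0^{M/2}(f^*-m)+\int_{M/2}^M(m-f^*)=\Phi_{M/2}(f),
\]
so $f$ is integrable by \eqref{key}. For $t\le M/2$, \eqref{two} follows from \eqref{one} applied to $f-f_\Omega$, and \eqref{Kfacts}. For $t>M/2$, \eqref{key} at $M/2$ gives
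\[
|f-f_\Omega|^{**}(t)\le\frac{\|f-m\|_{L^1}}{t}+|f_\Omega-m|\le\frac3M\Phi_{M/2}(f)\le3\,\frac{K\big(\frac{M/2}{I(M/2)},f\big)}{\phi_X(M)}.
\]
This implies \eqref{two}, since $\phi_X(t)\le\phi_X(M)$ and $t/I(t)$ is nondecreasing by concavity.
\end{proof}

\subsection{Back to isoperimetry}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $A$ be a Borel set with $t=\mu(A)\in(0,M/2)$ and $G(t)>0$. For $0<h<1/2$ put $g(x)=\eta(d(x,A))$, where $\eta$ equals $1$ on $[0,h^2]$, equals $0$ on $[h-h^2,\infty)$, and is affine in between. The function $g$ is constant near each point of $A$ and near each point outside $A_h$. Therefore
\[
|\chi_A-g|\le\chi_{A_h\setminus A},\qquad|\nabla g|\le\frac{\chi_{A_h\setminus A}}{h(1-2h)},
\]
and for $\lambda>0$,
\[
K(\lambda,\chi_A;L^1,S_{L^1})\le\liminf_{h\to0^+}\Big(h+\frac{\lambda}{1-2h}\Big)\frac{\mu(A_h)-\mu(A)}{h}=\lambda P(A).
\]
Now $\chi_A^{**}(t)=1$ and $\chi_A^*(t)=0$. So \eqref{three} with $f=\chi_A$ gives $1\le cP(A)/G(t)$. Taking the infimum over $A$ shows that $G\le cI$ on $(0,M/2)$, the points where $G=0$ being trivial. By the continuity and symmetry of $G$ and $I$, the inequality holds on $(0,M)$.
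\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Further remarks}

\begin{remark}
The constant in \eqref{one} is optimal on every space. Take $X=L^\infty$ and $f=\chi_A$ with $\mu(A)=t$. The left hand side is $1$, while the competitor $g\equiv1/2$ shows that $K\le1/2$. For $X=L^1$, \eqref{one} is \eqref{three} with $G=I$ and $c=1$. Thus \eqref{three} holds with $c=1$ if and only if $G\le I$.
\end{remark}

\begin{remark}
The proof of (i) works with any concave $J:[0,M]\to[0,\infty)$ in place of $I$, provided that $J>0$ on $(0,M)$ and $P(A)\ge J(\mu(A))$ for all Borel sets $A$. Continuity and symmetry are not used. This covers the unit interval, with $J=\chi_{(0,1)}$, which needs a separate discussion in \cite[Chapter 10]{MM}. Also, \eqref{major} and \eqref{key} give \eqref{one} for signed rearrangements.
\end{remark}

\begin{remark}
The method also gives the variant \cite[Theorem 2]{MM}. Let $\bar X'$ be the associate of the representation space of $X$ on $(0,M)$, and let $\psi(r)=\frac{\phi_X(r)}{r}\big\|\frac{s}{I(s)}\chi_{(0,r)}(s)\big\|_{\bar X'}$. Then
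\[
|f|^{**}(t)-|f|^*(t)\le2\,\frac{K(\psi(2t),f)}{\phi_X(2t)},\qquad0<t<M/2.
\]
\end{remark}

\begin{proof}
Let $g\in S_X$. By concavity, $\omega=\tau/I$ is nondecreasing on $(0,t]$ and nonincreasing on $[t,M)$. So for $y>0$ the sets $E_y=\{\omega>y\}$ and $F_y=\{s:\mu_g(s)\in E_y\}$ are intervals. If $a'<a<b$ lie in $F_y$, then $\mu\{a\le g\le b\}\le\mu_g(a')-\mu_g(b)\le|E_y|$. Hence Lemma \ref{coarea} gives $\int_{F_y}I(\mu_g(s))\,ds\le\int_0^{|E_y|}|\nabla g|^*$. Integrating in $y$, and using \eqref{layer} and H\"older's inequality, we get
\[
\Phi_t(g)\le\int_0^M\omega^*\,|\nabla g|^*\le\|\omega\|_{\bar X'}\||\nabla g|\|_X\le\frac{2t}{\phi_X(2t)}\,\psi(2t)\,\||\nabla g|\|_X.
\]
The last step uses $\tau(s)\le s\chi_{(0,2t)}(s)$. Now repeat the proof of \eqref{one} with this estimate in place of Lemma \ref{smooth}.
\end{proof}

\end{document}
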